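\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\co}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bignorm}[1]{\bigl\| #1 \bigr\|}
\newcommand{\bigabs}[1]{\bigl| #1 \bigr|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{A short proof of the continuum limit theorem for discrete Schr\"odinger operators on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

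\begin{abstract}
A short proof is given of the theorem of Nakamura and Tadano that Schr\"odinger operators on
$h\ze^d$, with possibly unbounded potentials, converge in the norm resolvent sense as $h\to0$.
The key step is one pointwise inequality, valid both on the lattice and in the continuum.
The proof also removes the loss of exponent from the original rate of convergence.
\end{abstract}

\section{Introduction}

Let $d\geq1$ and $h>0$. We compare the operator
\[
H=H_0+V,\qquad H_0=-\triangle,
\]
on $\cH=L^2(\re^d)$ with its finite difference approximation
\[
H_h=H_{0,h}+V,\qquad
H_{0,h}v(z)=h^{-2}\sum_{j=1}^d\bigl(2v(z)-v(z+he_j)-v(z-he_j)\bigr),
\]
on $\cH_h=\ell^2(h\ze^d)$. Here $e_1,\dots,e_d$ are the coordinate vectors, and
$\norm{v}_h^2=h^d\sum_{z}|v(z)|^2$. The hypotheses are those of Nakamura and Tadano \cite{NT}.

\begin{ass}\label{ass-V}
$V:\re^d\to\re$ is continuous, and there are $M>0$ and $c_1\geq1$ such that
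$G=(V+M)^{-1}$ is positive and uniformly continuous, and
\begin{equation}\label{eq-slow}
V(y)+M\leq c_1(V(x)+M)\quad\text{whenever } |x-y|\leq1.
\end{equation}
\end{ass}

The operator $-\triangle+V$ is essentially self-adjoint on $C_0^\infty(\re^d)$ for every
$V\in L^2_{\mathrm{loc}}$ which is bounded below \cite[Theorem~X.28]{RS}, and $H$ means its closure.
Since $H_{0,h}$ is bounded, $H_h$ is self-adjoint on the domain of $V$, and the space
$C_0(h\ze^d)$ of finitely supported functions is a core.

To relate the two Hilbert spaces, fix $\f\in\mathcal{S}(\re^d)$, write
$\f_{h,z}(x)=\f((x-z)/h)$, and let $P_h:\cH\to\cH_h$ and its adjoint be
\[
P_hu(z)=h^{-d}\int_{\re^d}\overline{\f_{h,z}(x)}\,u(x)\,dx,
\qquad P_h^*v=\sum_{z\in h\ze^d}v(z)\f_{h,z}.
\]
Our Fourier transform is $\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$.

\begin{ass}\label{ass-phi}
$\supp\hat\f\subset(-1,1)^d$, and $\sum_{n\in\ze^d}|\hat\f(\xi+n)|^2=1$ for all $\xi\in\re^d$.
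\end{ass}

For $m\in\ze^d$, this assumption and Plancherel's theorem give
\[
\int_{\re^d}\f(x)\overline{\f(x-m)}\,dx
=\int_{[0,1]^d}e^{2\pi im\cdot\xi}\sum_{n\in\ze^d}|\hat\f(\xi+n)|^2\,d\xi=\delta_{m,0}.
\]
Thus $P_h^*$ is an isometry, and $P_h^*P_h$ is an orthogonal projection.

\begin{thm}\label{thm-main}
Let Assumptions~\ref{ass-V} and~\ref{ass-phi} hold, and put
$\omega(h)=\sup_{|x-y|\leq h}|G(x)-G(y)|$.
For each $\mu\in\co\setminus[\inf V,\infty)$ there is $C_\mu>0$ such that
\[
\bignorm{P_h^*(H_h-\mu)^{-1}P_h-(H-\mu)^{-1}}_{\mathcal{B}(\cH)}
\leq C_\mu\bigl(h^2+\omega(h)\bigr),\qquad 0<h\leq\tfrac12.
\]
In particular, the left side tends to $0$ as $h\to0$. It is $O(h^\alpha)$ if $(V+M)^{-1}$ is
uniformly H\"older continuous of order $\alpha\in(0,1]$ for some $M$.
\end{thm}

This contains \cite[Theorem~1.1]{NT}, where $\mu$ is non-real and the rate is $O(h^\beta)$ for
every $\beta<\alpha$. As in \cite{NT}, an estimate for the Hausdorff distance $d_{\mathrm H}$
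between the spectra follows.

\begin{cor}\label{cor-spec}
Under the same assumptions, for each $\lambda>-\inf V$,
\[
d_{\mathrm H}\bigl(\sigma((H_h+\lambda)^{-1}),\sigma((H+\lambda)^{-1})\bigr)
=O\bigl(h^2+\omega(h)\bigr)\quad\text{as }h\to0.
\]
\end{cor}

The method of \cite{NT} has been extended to Fourier multipliers with bounded potentials by Cornean,
Garde and Jensen \cite{CGJ}, to other lattices by Mikami, Nakamura and Tadano \cite{MNT}, and to
resonances by Kameoka and Nakamura \cite{KN}. Of these papers only \cite{MNT} covers
Assumption~\ref{ass-V}, and it refers to the argument of \cite{NT} for the potential.
We know of no other proof in this generality.

From \cite{NT} we keep the division of the error into three terms, the Taylor expansion of the
symbol, the mollified potential and Schur's test. There are three simplifications.
\begin{itemize}
\item The bounds on $V$ relative to $H$ and $H_h$ are proved in \cite[Lemmas~2.4, 2.5]{NT} by two
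commutator expansions with square roots of the operators. Here both come from one inequality,
integrated against a weight.
\item The estimates for the free Hamiltonians in \cite{NT,CGJ,MNT,KN} use a formula for $P_h$ as a
sum over aliased frequencies, and bound the resulting cross terms. Pairing with test functions on
both sides makes this formula and these terms unnecessary.
\item The kernel in \cite[Lemma~2.6]{NT} is cut at an intermediate scale $h^\gamma$, which is then
optimized. We make no cut, and this is why no exponent is lost.
\end{itemize}

The tools themselves are classical. In the continuum, a bound $\norm{Vu}\leq C\norm{Hu}$ is called a
separation inequality, after Everitt and Giertz \cite{EG}, and it is a familiar idea to derive it
from bounds on derivatives of the potential by integration by parts; see also \cite{BH}.
Inequality \eqref{eq-pointwise} below is a well-known quadratic form of Kato's inequality
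(for graphs, compare \cite[Lemma~4.1]{Mi}). The comparison of operators in two Hilbert spaces
through a pairing is used in Post's theory of quasi-unitary equivalence \cite{Po}, and
\eqref{eq-modulus} is standard in approximation theory.

Section~2 contains the whole proof of Theorem~\ref{thm-main}. The corollary is deduced in the Appendix.

\section{Proof}

Choose $M'\geq M$ with $V+M'\geq1$. Then \eqref{eq-slow} holds with $M'$ too. Passing from $M$ to
$M'$ multiplies $G(x)-G(y)$ by $\rho(x)\rho(y)$, where $\rho=(V+M)/(V+M')$ is bounded.
So we may enlarge $M$, both in Assumption~\ref{ass-V} and in the H\"older condition.
After adding $M'$ to $V$ and to $\mu$, we may therefore assume
\[
V\geq1,\qquad G=1/V,\qquad V(y)\leq c_1V(x)\quad\text{for }|x-y|\leq1 .
\]
Throughout, $0<h\leq1/2$, constants do not depend on $h$, and inner products are antilinear in the
first entry. We let $H_{0,h}$ act also on functions on $\re^d$, by the same difference formula.

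\subsection{The free Hamiltonian}

\begin{lem}\label{lem-free}
For $u\in C_0^\infty(\re^d)$ and $v\in C_0(h\ze^d)$,
\begin{align}
\norm{(1-P_h^*P_h)u}&\leq Ch^2\norm{H_0u},\label{eq-proj}\\
\bigabs{\ip{P_h^*v}{H_0u}-\ip{P_h^*H_{0,h}v}{u}}&\leq Ch^2\norm{H_{0,h}v}_h\norm{H_0u}.
\label{eq-kin}
\end{align}
\end{lem}

\begin{proof}
Fix $\delta\in(0,1/2)$ with $\supp\hat\f\subset[-1+\delta,1-\delta]^d$. For $|\xi|<\delta$ only the
term $n=0$ contributes to the sum in Assumption~\ref{ass-phi}, so $|\hat\f(\xi)|=1$ there.
Define $u_0$ by $\hat u_0=1_{\{|h\xi|<\delta\}}\hat u$. Then
\[
P_hu_0(z)=\int_{|h\xi|<\delta}e^{2\pi iz\cdot\xi}\,\overline{\hat\f(h\xi)}\,\hat u(\xi)\,d\xi ,
\]
and Parseval's identity on a cube of side $1/h$ gives $\norm{P_hu_0}_h=\norm{u_0}$.
Hence the projection $P_h^*P_h$ fixes $u_0$, and
\[
\norm{(1-P_h^*P_h)u}\leq\norm{u-u_0}\leq(2\pi\delta)^{-2}h^2\norm{H_0u}.
\]

Next let $w=P_h^*v$. Since $P_h^*$ commutes with lattice translations, $P_h^*H_{0,h}v=H_{0,h}w$.
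On $\re^d$, the operators $H_0$ and $H_{0,h}$ are the Fourier multipliers
\[
a(\xi)=|2\pi\xi|^2,\qquad a_h(\xi)=4h^{-2}\sum_{j=1}^d\sin^2(\pi h\xi_j).
\]
From $0\leq t^2-\sin^2t\leq t^4/3$ we get $|a-a_h|\leq h^2a^2$. On
$\supp\hat w\subset h^{-1}\supp\hat\f$ we have $|\pi h\xi_j|\leq(1-\delta)\pi$, and so $a\leq Ca_h$.
The left side of \eqref{eq-kin} is therefore at most
\[
\int|a-a_h|\,|\hat w|\,|\hat u|\,d\xi\leq Ch^2\norm{a_h\hat w}\,\norm{a\hat u}
=Ch^2\norm{H_{0,h}v}_h\norm{H_0u}.\qedhere
\]
\end{proof}

\subsection{Relative bounds}

\begin{lem}\label{lem-rel}
For $u\in C_0^\infty(\re^d)$ and $v\in C_0(h\ze^d)$,
\[
\norm{Vu}+\norm{H_0u}\leq C\norm{Hu},\qquad
\norm{Vv}_h+\norm{H_{0,h}v}_h\leq C\norm{H_hv}_h .
\]
\end{lem}

\begin{proof}
Let $(L,w)$ be either $(H_0,u)$ or $(H_{0,h},v)$. In the second case, read $\int$ as $h^d\sum_z$
and $\norm{\cdot}$ as $\norm{\cdot}_h$. At every point,
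\begin{equation}\label{eq-pointwise}
\tfrac12L(|w|^2)\leq\RE(\bar w\,Lw),
\end{equation}
because the right side exceeds the left by $|\nabla u|^2$ in the first case, and by
$\frac12h^{-2}\sum_{j,\pm}|v(z\pm he_j)-v(z)|^2$ in the second.

Take a smooth $\eta\geq0$ on $\re^d$, of integral $1$ and supported in $\{|x|\leq1/2\}$.
The function $L\eta$ is supported in the unit ball, and $|L\eta|\leq\sum_j\sup|\partial_j^2\eta|$.
Hence \eqref{eq-slow} gives, with $K>0$ independent of $h$,
\[
c_1^{-1}V\leq\eta*V\leq c_1V,\qquad |L(\eta*V)|=|(L\eta)*V|\leq2KV .
\]
Since $L$ annihilates constants, the weight $W=\eta*V+K$ satisfies
\[
0<W\leq(c_1+K)V,\qquad VW+\tfrac12LW\geq c_1^{-1}V^2 .
\]
We move $L$ from $W$ to the compactly supported function $|w|^2$ and use \eqref{eq-pointwise}:
\begin{align*}
c_1^{-1}\norm{Vw}^2
&\leq\int\bigl(VW+\tfrac12LW\bigr)|w|^2
=\int W\bigl(V|w|^2+\tfrac12L(|w|^2)\bigr)\\
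&\leq\RE\int W\bar w\,(L+V)w
\leq(c_1+K)\norm{Vw}\,\norm{(L+V)w}.
\end{align*}
This bounds $Vw$, and hence also $Lw=(L+V)w-Vw$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{lem}\label{lem-pot}
For $u\in C_0^\infty(\re^d)$ and $v\in C_0(h\ze^d)$,
\begin{equation}\label{eq-pot}
\bigabs{\ip{P_h^*v}{Vu}-\ip{P_h^*Vv}{u}}\leq C\omega(h)\norm{Vv}_h\norm{Vu}.
\end{equation}
\end{lem}

\begin{proof}
Dividing the segment from $z$ to $x$ into pieces of length at most $h$, we find
\begin{equation}\label{eq-modulus}
\frac{|V(x)-V(z)|}{V(x)V(z)}=|G(x)-G(z)|\leq\Bigl(1+\frac{|x-z|}{h}\Bigr)\omega(h).
\end{equation}
So, with $\psi(y)=(1+|y|)|\f(y)|$, the left side of \eqref{eq-pot} is at most
\[
\omega(h)\sum_{z\in h\ze^d}\int_{\re^d}\psi_{h,z}(x)\,|V(z)v(z)|\,|V(x)u(x)|\,dx .
\]
As $\psi$ decays rapidly, $\int\psi_{h,z}(x)\,dx\leq Ch^d$ and $\sum_z\psi_{h,z}(x)\leq C$.
The Cauchy--Schwarz inequality in $(z,x)$, with weight $\psi_{h,z}(x)$, now gives \eqref{eq-pot}.
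\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-rel} to \eqref{eq-proj}, and to the sum of \eqref{eq-kin} and \eqref{eq-pot}:
\begin{equation}\label{eq-two}
\begin{aligned}
\norm{(1-P_h^*P_h)u}&\leq Ch^2\norm{Hu},\\
\bigabs{\ip{P_h^*v}{Hu}-\ip{P_h^*H_hv}{u}}&\leq C\bigl(h^2+\omega(h)\bigr)\norm{H_hv}_h\norm{Hu}.
\end{aligned}
\end{equation}
Every term is continuous in the graph norms, so \eqref{eq-two} extends from the cores to all
$u\in\mathcal{D}(H)$ and $v\in\mathcal{D}(H_h)$. Given $f,g\in\cH$, take
\[
u=(H-\mu)^{-1}f,\qquad v=(H_h-\bar\mu)^{-1}P_hg .
\]
Both spectra lie in $[\inf V,\infty)$, so $\norm{Hu}\leq C_\mu\norm{f}$ and
$\norm{H_hv}_h\leq C_\mu\norm{g}$. Using $g=P_h^*(H_h-\bar\mu)v+(1-P_h^*P_h)g$, we obtain
\begin{align*}
&\bigl\langle g,\bigl(P_h^*(H_h-\mu)^{-1}P_h-(H-\mu)^{-1}\bigr)f\bigr\rangle
=\ip{P_h^*v}{(H-\mu)u}-\ip{g}{u}\\
&\qquad=\ip{P_h^*v}{Hu}-\ip{P_h^*H_hv}{u}-\ip{g}{(1-P_h^*P_h)u}.
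\end{align*}
By \eqref{eq-two}, the modulus of this is at most $C_\mu(h^2+\omega(h))\norm{f}\,\norm{g}$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Corollary~\ref{cor-spec}]
Let $A$ and $B$ be bounded and self-adjoint. If $\dist(\zeta,\sigma(B))>\norm{A-B}$, then $A-\zeta$
is inverted by a Neumann series. By symmetry, $d_{\mathrm H}(\sigma(A),\sigma(B))\leq\norm{A-B}$.
Take $A=P_h^*R_hP_h$ with $R_h=(H_h+\lambda)^{-1}$, and $B=(H+\lambda)^{-1}$, so that
Theorem~\ref{thm-main} bounds $\norm{A-B}$. Since $P_h^*$ is an isometry,
\[
\sigma(R_h)\subset\sigma(A)\subset\sigma(R_h)\cup\{0\}.
\]
A test function supported at one site shows that $\sup\sigma(H_h+\lambda)>2dh^{-2}$.
Thus $\sigma(R_h)$ meets $[0,h^2/(2d)]$, and $d_{\mathrm H}(\sigma(R_h),\sigma(A))\leq h^2/(2d)$.
The triangle inequality completes the proof.
\end{proof}

\end{document}
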